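# The Crystal Duality Principle in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavarini's Crystal Duality Principle attaches two pairs $(G_+,\mathfrak g_-)$ and $(K_+,\mathfrak k_-)$ of Poisson-geometric objects to a bialgebra $B$ over a field. It states that the pairs are Poisson dual when $B$ is a Hopf algebra and the characteristic is zero. We remove both hypotheses. In characteristic $p$ the duality also respects the $p$-operations. If the characteristic is positive or $B$ is a Hopf algebra, we determine $K_+$ globally from a commutator filtration of $B$. These results come from a quantum duality principle in residue characteristic $p$, for which we give necessary and sufficient conditions on both sides. The conditions hold for all quantum groups when $p=2$. Examples show that some condition is needed in every other characteristic, including zero.

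*Keywords:* filtered Hopf algebras, Poisson groups, restricted Lie bialgebras, Drinfeld's functors.

## Introduction

A bialgebra $B$ over a field $\Bbbk$ of characteristic $p\ge0$ has two canonical filtrations. One consists of the powers of the augmentation ideal $J$. The other is the coradical filtration $\{D_n\}$ of the connected component of $1$. Gavarini [Ga1] showed that the associated graded objects are geometric. The first is the enveloping algebra $\widehat B=\mathcal U(\mathfrak g_-)$ of a Lie bialgebra, restricted if $p>0$. The second is the function algebra $\widetilde B=F[G_+]$ of a Poisson group.

By applying Drinfeld's functors to the Rees bialgebras $B^\vee_t$ and $B'_t$ of these filtrations, he obtained a Poisson monoid $K_+$ and a second Lie bialgebra $\mathfrak k_-$. There are thus four deformations, drawn here from $t=1$ to $t=0$:

$$F[G_+]\xleftarrow{\ B'_t\ }\bigcup\nolimits_nD_n\xrightarrow{\ (B'_t)^\vee\ }\mathcal U(\mathfrak k_-),\qquad \mathcal U(\mathfrak g_-)\xleftarrow{\ B^\vee_t\ }B\Big/\bigcap\nolimits_nJ^n\xrightarrow{\ (B^\vee_t)'\ }F[K_+].$$

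The duality in the Crystal Duality Principle is the statement

$$\operatorname{coLie}(G_+)\cong\mathfrak k_-,\qquad \operatorname{coLie}(K_+)\cong\mathfrak g_-,\tag{$\bigstar$}$$

where $\operatorname{coLie}$ denotes the cotangent Lie bialgebra. In [Ga1, Theorem 5.4(c)] it is obtained for Hopf algebras in characteristic zero. For $p>0$, that paper verifies duality for special families, such as restricted enveloping algebras and group algebras, by computing both sides.

In this paper we prove $(\bigstar)$ **for every bialgebra over every field** (Theorem 4.2).

For $p>0$, part of the problem is to find the $p$-operation on the left-hand sides, since the Poisson group alone does not determine it. It comes from the estimate

$$x\in D_n\cap J\ \Longrightarrow\ x^p\in D_{pn-p+1},$$

which sharpens the bound $x^p\in D_{pn-1}$ in the proof of [Ga1, Theorem 3.5(b)].

Formula $(\bigstar)$ describes $K_+$ only infinitesimally. Theorem 4.4 describes it globally. For $p>0$, the algebra $F[K_+]$ is the graded algebra of a restricted version of Kapranov's commutator filtration [Ka]. For a Hopf algebra in characteristic zero, one uses Kapranov's filtration itself and takes the identity component.

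The hypothesis $p=0$ in [Ga1] is inherited from the quantum duality principle. This principle is due to Drinfeld [Dr, §7], and was developed by Gavarini in formal [Ga3] and global [Ga2] versions. We determine exactly when it holds in characteristic $p$. Let $R$ be a principal ideal domain and $t$ a prime element with $\operatorname{Char}(R/tR)=p>0$ and $p\in t^{p-1}R$. Call a torsion-free augmented $R$-algebra *restricted* if $t^{-1}J$ is closed under commutators and $p$-th powers. For every torsion-free $R$-bialgebra $H$ we prove (Theorem 3.4)

$$H=(H^\vee)'\iff H\text{ is restricted},\qquad H=(H')^\vee\iff\text{the dual algebra of }H\text{ is restricted}.$$

Drinfeld's functors are inverse equivalences between these two classes, and they implement Poisson duality. No finiteness or completeness is assumed.

The operation $x\mapsto t^{1-p}x^p$ is taken from the Frobenius-constant quantizations of Bezrukavnikov and Kaledin [BK]; see also [BYZ]. What is new here is that Drinfeld's functor $(\ )'$ always produces this structure, and that the structure suffices for duality. In characteristic zero, Etingof and Gelaki [EG, Theorem 4.2] have classified connected complex Hopf algebras by prounipotent Poisson groups. Their method uses Etingof–Kazhdan quantization and does not apply in characteristic $p$.

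The last section shows that the hypotheses are sharp. One example there shows that the enveloping-algebra half of [Ga2, Theorem 2.2(b),(c)] fails as stated in characteristic zero. We do not use that theorem, so we also obtain an independent proof of [Ga1, Theorem 5.4(c)].

## § 1. Notation and terminology

**1.1 Modules.** Let $R$ be a principal ideal domain with fraction field $\mathbb K$, and let $t\in R$ be a prime element. Put $\Bbbk=R/tR$ and $p=\operatorname{Char}(\Bbbk)$. In §§2–4 we assume

$$p=0\quad\text{or}\quad p\in t^{p-1}R.\tag{1.1}$$

This holds if $R$ contains a field, if $p=2$, or if $R=\mathbb Z_p[\zeta_p]$ and $t=1-\zeta_p$.

All algebras and coalgebras over $R$ are torsion-free, hence flat. For a torsion-free module $M$ we write $\overline M=M/tM$ and $M_{\mathbb K}=\mathbb K\otimes M$. A submodule $N\subseteq M$ is *pure* if $M/N$ is torsion-free. By flatness, a tensor product of pure submodules is pure. Cancelling one power of $t$ at a time shows that

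$$N\subseteq M\subseteq N[t^{-1}]\ \text{ and }\ \overline N\to\overline M\text{ injective}\quad\Longrightarrow\quad N=M.\tag{1.2}$$

**1.2 Enveloping algebras.** For $p>0$, $\mathcal U(\mathfrak g)$ denotes the restricted enveloping algebra of a restricted Lie algebra over $\Bbbk$. For $p=0$ it is the ordinary enveloping algebra, and "restricted Lie algebra" means "Lie algebra". We write $P(\ )$ for the primitive elements. We use three standard facts (see [MM, §§5–6] and [Mo, §5.3]).

* A $\Bbbk$-bialgebra generated by its primitive part $P$ equals $\mathcal U(P)$.
* By the PBW theorem, no proper restricted Lie subalgebra of $\mathfrak g$ generates $\mathcal U(\mathfrak g)$.
* A coalgebra morphism defined on $\mathcal U(\mathfrak g)$ is injective if it is injective on $\mathfrak g$.

**1.3 Drinfeld's functors.** Let $H=R\oplus J$ be an $R$-bialgebra, where $J=J_H=\operatorname{Ker}\epsilon$. Let $\Delta^n:H\to H^{\otimes n}$ be the iterated coproduct. Put $\delta_0=\epsilon$ and $\delta_n=(\mathrm{id}-\epsilon)^{\otimes n}\Delta^n$. Following [Dr] and [Ga2], set

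$$H^\vee=\sum_{n\ge0}t^{-n}J^n,\qquad H'=\{a\in H\mid\delta_n(a)\in t^nH^{\otimes n}\text{ for all }n\}.$$

The first definition makes sense for any augmented algebra.

For $y\in t^{-1}J$ we have

$$\Delta(y)\in y\otimes1+1\otimes y+t\,(t^{-1}J)^{\otimes2}.\tag{1.3}$$

Thus $H^\vee$ is a bialgebra, and $\overline{H^\vee}$ is generated by primitive elements. The map $t^{-1}(\Delta-\Delta^{\rm op})$ induces the cobracket of the Lie bialgebra $P(\overline{H^\vee})$.

Let $W=R\oplus tJ$, a subalgebra of $H$. The components of $\Delta^n(a)$ in $(R\oplus J)^{\otimes n}$ are the $\delta_k(a)$ with $k\le n$. Hence

$$H'=\bigcap_{n\ge1}M_n,\qquad M_n=\{a\in H_{\mathbb K}\mid\Delta^n(a)\in W^{\otimes n}\}.\tag{1.4}$$

The $M_n$ form a decreasing chain of subalgebras, so $H'$ is a subalgebra. The definitions give $H\subseteq(H^\vee)'$ and $(H')^\vee\subseteq H$. Both $H^\vee$ and $H'$ are stable under the antipode, if there is one.

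**Lemma 1.4.** *If $H\subseteq H'[t^{-1}]$, then $H'$ is a sub-bialgebra of $H$.*

*Proof.* Let $a\in H'$. The injective map $\Delta^n$ identifies $M_n$ with a pure submodule of $W^{\otimes n}$. Since $(\Delta^n\otimes\Delta^n)\Delta(a)\in W^{\otimes2n}$, purity gives $\Delta(a)\in M_n\otimes M_n$.

Choose a finite-dimensional subspace $V\subseteq H_{\mathbb K}$ with $\Delta(a)\in V\otimes V$. By purity again, $\Delta(a)\in(M_n\cap V)^{\otimes2}$ for every $n$.

The module $H'\cap V$ contains a basis of $V$. So $(H\cap V)/(H'\cap V)$ is a subquotient of $(\mathbb K/R)^{\dim V}$. It is $t$-primary by hypothesis, and therefore artinian. Hence the chain $M_n\cap V$ stabilizes at $H'\cap V$. ∎

**1.5 Commutative bialgebras.** Let $A$ be a commutative $\Bbbk$-bialgebra with augmentation ideal $\mathfrak m$. Put $Q=Q(A)=\mathfrak m/\mathfrak m^2$ and $\mathfrak m^\infty=\bigcap_n\mathfrak m^n$. If $A=F[G]$ is a Poisson bialgebra, then $\operatorname{coLie}(G)$ is $Q$, with the bracket induced by the Poisson bracket and the cobracket induced by $\Delta-\Delta^{\rm op}$.

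For $p>0$, we say that $A$ has *height at most one* if $x^p=0$ for all $x\in\mathfrak m$. Let $\pi_n:A\to Q^{\otimes n}$ be the map induced by $\delta_n$. Viewing $Q^*$ inside the algebra $A^*$, we have

$$\xi_1\cdots\xi_n=(\xi_1\otimes\cdots\otimes\xi_n)\circ\pi_n\qquad(\xi_i\in Q^*).$$

The following facts are classical for algebraic groups [DG]. We need them without an antipode or finiteness.

**Lemma 1.6.** *Let $A$ be a commutative $\Bbbk$-bialgebra, of height at most one if $p>0$.*

*(a) The algebra $\operatorname{gr}_{\mathfrak m}A$ is $S(Q)$ if $p=0$, and $S(Q)/(v^p:v\in Q)$ if $p>0$. Moreover $\mathfrak m^\infty=\bigcap_{n\ge0}\operatorname{Ker}\pi_n$.*

*(b) If $p=0$, multiplication $\operatorname{Sym}_A^n(\mathfrak m)\to\mathfrak m^n$ is bijective.*

*(c) If $p>0$, every finitely generated sub-bialgebra of $A$ is isomorphic, as an augmented algebra, to some $\Bbbk[x_1,\dots,x_d]/(x_1^p,\dots,x_d^p)$. Moreover $A$ is a Hopf algebra and $\mathfrak m^\infty=0$.*

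*(d) Let $p>0$, and let $\mathfrak l\subseteq Q^*$ be a restricted Lie subalgebra. If the subalgebra of $A^*$ generated by $\mathfrak l$ has zero annihilator in $A$, then $\mathfrak l$ has zero annihilator in $Q$.*

*Proof.* (a) Consider the algebra map $A\to(A/\mathfrak m^2)^{\otimes n}$ induced by $\Delta^n$. Its target is graded, with top component $Q^{\otimes n}$. An element $x\in\mathfrak m$ goes to $\sum_i1\otimes\cdots\otimes x\otimes\cdots\otimes1$ plus terms of higher degree. Therefore $\pi_n(\mathfrak m^{n+1})=0$, and

$$\pi_n(x_1\cdots x_n)=\sum_{\sigma\in S_n}x_{\sigma(1)}\otimes\cdots\otimes x_{\sigma(n)}\qquad(x_i\in\mathfrak m).$$

The monomials of degree $n$ in a basis of $Q$, with exponents less than $p$ if $p>0$, span $\mathfrak m^n/\mathfrak m^{n+1}$. Their images under $\pi_n$ are linearly independent. So they form a basis and $\pi_n$ is injective on $\mathfrak m^n/\mathfrak m^{n+1}$. Both claims follow.

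For the remaining parts, write $A$ as the directed union of its finitely generated sub-bialgebras $A_\alpha$. Let $\mathfrak m_\alpha$ and $Q_\alpha$ be the corresponding objects.

(b) By (a), $A_\alpha$ is regular at $\mathfrak m_\alpha$. So $\mathfrak m_\alpha$ is locally either the unit ideal or generated by a regular sequence. The symmetric and Rees algebras of such an ideal coincide [Mi]. Now pass to the direct limit.

(c) The ideal $\mathfrak m_\alpha$ is nilpotent, so lifts of a basis of $Q_\alpha$ generate $A_\alpha$. By (a), $\dim A_\alpha=p^{\dim Q_\alpha}$. This gives the presentation.

Also by (a), the algebra $A_\alpha^*$ is generated by its primitive part $Q_\alpha^*$. Thus $A_\alpha^*=\mathcal U(Q_\alpha^*)$. In particular every $A_\alpha$ is a Hopf algebra, and so is $A$.

If $A_\alpha\subseteq A_\beta$, the image of $Q_\beta^*$ generates $A_\alpha^*$, so it equals $Q_\alpha^*$ by §1.2. Hence all the maps $Q_\alpha\to Q_\beta$, and therefore all the maps $Q_\alpha\to Q$, are injective. Then (a) gives $\mathfrak m^\infty\cap A_\alpha=\mathfrak m_\alpha^\infty=0$.

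(d) The subalgebra generated by $\mathfrak l$ maps onto each $A_\alpha^*$. By §1.2, $\mathfrak l$ maps onto $Q_\alpha^*$. So an element of $\mathfrak m_\alpha$ annihilated by $\mathfrak l$ lies in $\mathfrak m_\alpha^2$. ∎

## § 2. Restricted bialgebras and the functor $(\ )^\vee$

**Definition 2.1.** An augmented $R$-algebra $E=R\oplus J$ is *restricted* if $[J,J]\subseteq tJ$ and, when $p>0$,

$$x^p\in t^{p-1}J\qquad\text{for all }x\in J.\tag{2.1}$$

A bialgebra is restricted if its underlying augmented algebra is.

For a restricted bialgebra $E$, the fibre $\overline E$ satisfies the hypotheses of Lemma 1.6. Its Poisson bracket is induced by $t^{-1}[\ ,\ ]$.

**Lemma 2.2.** *(a) If $[J,J]\subseteq tJ$, it suffices to check (2.1) on a set spanning $J$ over $R$.*

*(b) The tensor product of two restricted algebras is restricted.*

*Proof.* (a) Lift Jacobson's formula [Ja, Ch. V, §7] from $\mathbb F_p$ to $\mathbb Z$. It becomes

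$$(x+y)^p=x^p+y^p+\Lambda(x,y)+p\,w(x,y).$$

Here $\Lambda$ is an integral combination of iterated commutators of $p$ letters, and $w$ is an integral noncommutative polynomial, homogeneous of degree $p$. For $x,y\in J$, the term $\Lambda(x,y)$ lies in $t^{p-1}J$. So does $p\,w(x,y)$, by (1.1). Thus the elements satisfying (2.1) form a submodule.

(b) The tensor product is commutative modulo $t$. Its augmentation ideal is spanned by tensors $a\otimes b$ in which one factor has augmentation zero. Since $(a\otimes b)^p=a^p\otimes b^p$, part (a) applies. ∎

It is known that $\overline{H'}$ is commutative [KT], and of height at most one if $p>0$ [Ga2]. The next result strengthens the latter fact from divisibility by $t$ to divisibility by $t^{p-1}$.

**Proposition 2.3.** *Let $H$ be any $R$-bialgebra.*

*(a) The algebra $H'$ is restricted.*

*(b) The algebra $E=(H^\vee)'$ is a restricted bialgebra, and $E^\vee=H^\vee$.*

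*Proof.* (a) The algebra $W=R\oplus tJ$ is restricted, because $(tJ)^2\subseteq t\cdot tJ$. By Lemma 2.2, each $W^{\otimes n}$ is restricted. Let $x,y\in J\cap H'$. As $\Delta^n$ is a morphism of augmented algebras, it sends $t^{-1}[x,y]$, and $t^{1-p}x^p$ if $p>0$, into $W^{\otimes n}$. By (1.4), these elements belong to $H'$.

(b) Since $H\subseteq E$, we have $H^\vee\subseteq E[t^{-1}]$. So $E$ is a bialgebra by Lemma 1.4, and it is restricted by (a). Finally $H^\vee\subseteq E^\vee\subseteq H^\vee$ by §1.3. ∎

The point of Definition 2.1 is that the relations of $\overline E$ lift to $E$ without a drop in order at the identity.

**Proposition 2.4.** *Let $E$ be a restricted bialgebra and $I=J+tE$. For all $n\ge1$,*

$$I^n\cap tE=tI^{n-1},\qquad E\cap t^nE^\vee=I^n.$$

*Proof.* We have $I^n=J^n+tI^{n-1}$. For the first equality it is therefore enough to show that each $a\in J^n\cap tE$ lies in $tI^{n-1}$. Note that permuting the factors in a product of $m\ge n$ elements of $J$ changes it by an element of $tJ^{m-1}\subseteq tI^{n-1}$.

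Suppose $p=0$. Write $a$ as the image of some $w\in J^{\otimes n}$ under multiplication. The reduction of $w$ lies in the kernel of $\mathfrak m^{\otimes n}\to\overline E$. By Lemma 1.6(b), modulo $tJ^{\otimes n}$ the tensor $w$ is a sum of elements of two kinds:

$$v-\sigma v\quad(v\in J^{\otimes n},\ \sigma\in S_n),$$

$$(x_1b\otimes x_2-x_1\otimes bx_2)\otimes x_3\otimes\cdots\otimes x_n\quad(x_i\in J,\ b\in E).$$

Multiplication sends the first kind into $tI^{n-1}$ and the second kind to zero. It also sends $tJ^{\otimes n}$ into $tI^{n-1}$. Hence $a\in tI^{n-1}$.

Suppose $p>0$. Write $a$ as a finite sum of products of $n$ elements of $J$. By Lemma 1.6(c), the reductions of all the factors lie in one subalgebra $\Bbbk[\bar x_1,\dots,\bar x_d]/(\bar x_i^{\,p})$ of $\overline E$. Choose lifts $x_i\in J$. Modulo $tJ^n$, the element $a$ is a combination of words of length at least $n$ in the $x_i$.

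Modulo $tI^{n-1}$ we may put these words in order. A word of length $m\ge n$ containing $x_i^p$ lies in

$$t^{p-1}J^{m-p+1}\subseteq tI^{m-1}\subseteq tI^{n-1}.$$

Thus $a\equiv\sum_ec_ex_1^{e_1}\cdots x_d^{e_d}\pmod{tI^{n-1}}$, where $e_i<p$ and $\sum_ie_i\ge n$. These monomials are linearly independent in $\overline E$. Since $\bar a=0$, every $c_e$ lies in $tR$. Hence $a\in tI^{n-1}$.

For the second equality, note that $E^\vee$ is the increasing union of the $t^{-m}I^m$. If $a\in E\cap t^nE^\vee$, then $t^{m-n}a\in I^m$ for some $m\ge n$. Applying the first equality $m-n$ times gives $a\in I^n$. The reverse inclusion is clear. ∎

**Theorem 2.5.** *Let $E$ be a restricted bialgebra. Then $x\mapsto t^{-1}x$ induces a natural isomorphism of Lie bialgebras*

$$\theta:Q(\overline E)=J/(J^2+tJ)\longrightarrow P(\overline{E^\vee}).$$

*If $p>0$, then $x\mapsto t^{1-p}x^p$ induces a $p$-operation on $Q(\overline E)$, and $\theta$ is an isomorphism of restricted Lie algebras. In all cases $\overline{E^\vee}\cong\mathcal U(Q(\overline E))$.*

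*Proof.* By Proposition 2.4, the kernel of the map $J\to\overline{E^\vee}$, $x\mapsto t^{-1}x$, is

$$J\cap t^2E^\vee=J\cap I^2=J^2+tJ.$$

So $\theta$ is well defined and injective. Its image consists of primitive elements by (1.3), and generates $\overline{E^\vee}$. The identities

$$[t^{-1}x,t^{-1}y]=t^{-1}\big(t^{-1}[x,y]\big),\qquad(t^{-1}x)^p=t^{-1}\big(t^{1-p}x^p\big)$$

show that the image is a restricted Lie subalgebra. By §1.2 it is the whole primitive part.

The first identity also shows that $\theta$ preserves brackets. The second shows that the $p$-operation transported by $\theta^{-1}$ is given by the stated formula. Finally,

$$t^{-1}(\Delta-\Delta^{\rm op})(t^{-1}x)=(t^{-1}\otimes t^{-1})(\Delta-\Delta^{\rm op})(x),$$

so $\theta$ preserves cobrackets. ∎

**Theorem 2.6.** *(a) If $E$ is a restricted bialgebra, the kernel of $\overline E\to\overline{(E^\vee)'}$ is $\mathfrak m^\infty$.*

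*(b) A bialgebra $H$ satisfies $H=(H^\vee)'$ if and only if it is restricted and $\mathfrak m^\infty=0$ in $\overline H$. For $p>0$ the second condition follows from the first.*

*Proof.* (a) For $a\in E$, the element $t^{-n}\delta_n(a)$ of $(E^\vee)^{\otimes n}$ reduces modulo $t$ to $\theta^{\otimes n}\pi_n(\bar a)$. As $\theta$ is injective, $t^{-1}a\in(E^\vee)'$ if and only if $\pi_n(\bar a)=0$ for all $n\ge0$. Now use Lemma 1.6(a).

(b) This follows from (a), Proposition 2.3, (1.2) and Lemma 1.6(c). ∎

For Hopf algebras with $p=0$, Theorems 2.5 and 2.6 correspond to the function-algebra half of [Ga2, Theorem 2.2].

## § 3. Corestricted bialgebras and the functor $(\ )'$

**3.1 Dual algebras.** Let $\widehat R$ be the $t$-adic completion of $R$. It also satisfies (1.1). For a torsion-free module $M$, put $M^\dagger=\operatorname{Hom}_R(M,\widehat R)$.

Lifts of a basis of $\overline M$ form a basis of $M/t^kM$ over $R/t^kR$ for every $k$. So an element of $M^\dagger$ is determined by its values on these lifts, and those values are arbitrary. This has the following consequences.

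(i) A tensor in $M^{\otimes n}$ is divisible by $t^k$ if and only if its values under all $f_1\otimes\cdots\otimes f_n$, with $f_i\in M^\dagger$, are divisible by $t^k$.

(ii) If $N\subseteq M$ is pure, then $M^\dagger\to N^\dagger$ is onto. Also $M^\dagger/tM^\dagger=(\overline M)^*$.

(iii) If $M$ has finite rank, then $M^\dagger$ is free of finite rank over $\widehat R$, and $(M^{\otimes n})^\dagger=(M^\dagger)^{\otimes n}$.

Let $C$ be a coalgebra with a chosen group-like element $1$. Then $C^\dagger$ is an $\widehat R$-algebra under convolution, augmented by $f\mapsto f(1)$. We call $C$ **corestricted** if $C^\dagger$ is restricted.

Every finite subset of $C$ lies in a pure subcoalgebra of finite rank containing $1$. To obtain one, intersect $C$ with a suitable finite-dimensional subcoalgebra of $C_{\mathbb K}$. If $C$ is corestricted, then so are these subcoalgebras, by (ii).

**Proposition 3.2.** *For every bialgebra $H$, the bialgebra $H^\vee$ is corestricted.*

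*Proof.* By (1.3), $C=R\oplus t^{-1}J$ is a coalgebra, and the product of two elements of $C^\dagger$ vanishing at $1$ is divisible by $t$. So $C$ is corestricted.

Any $a\in H^\vee$ lies in the image of a multiplication map $C_1^{\otimes n}\to H^\vee$, where $C_1\subseteq C$ is a pure subcoalgebra of finite rank containing $1$. This is a coalgebra map preserving $1$. Its source is corestricted by (iii) and Lemma 2.2(b).

Let $f,g\in(H^\vee)^\dagger$ vanish at $1$. Pulling them back to $C_1^{\otimes n}$ gives $[f,g](a)\in t\widehat R$, and $f^p(a)\in t^{p-1}\widehat R$ if $p>0$. As $a$ is arbitrary, the claim follows. ∎

The converse uses positive characteristic in both steps of its proof.

**Theorem 3.3.** *Let $p>0$ and let $U$ be a corestricted bialgebra. Then $U'$ is a restricted bialgebra, and $(U')^\vee=U$.*

*Proof.* We first show that $U\subseteq U'[t^{-1}]$. Let $a\in U$, and choose a pure subcoalgebra $C$ of finite rank containing $1$ and $a$. Let $y_1,\dots,y_d$ be an $\widehat R$-basis of $L=t^{-1}J_{C^\dagger}$.

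The module $L$ is closed under commutators and $p$-th powers. By induction on the length of words, the algebra generated by $L$ is spanned by the monomials $y_1^{e_1}\cdots y_d^{e_d}$ with all $e_i<p$. It therefore lies in $t^{-N}C^\dagger$, where $N=d(p-1)$. Consequently

$$(f_1\otimes\cdots\otimes f_n)\,\delta_n(a)=(f_1\cdots f_n)(a)\in t^{n-N}\widehat R$$

whenever the $f_i\in U^\dagger$ vanish at $1$. The left-hand side is unchanged if we add multiples of $\epsilon$ to the $f_i$. So (i) gives $t^Na\in U'$.

By Lemma 1.4 and Proposition 2.3(a), $E=U'$ is a restricted bialgebra, and $E^\vee\subseteq U\subseteq E^\vee[t^{-1}]$. By (1.2), it remains to prove that $\overline{E^\vee}\to\overline U$ is injective. By §1.2 we may test this on primitive elements. In view of Theorem 2.5, we must prove

$$J_E\cap t^2U\subseteq J_E^2+tJ_E.\tag{3.1}$$

Let $f\in U^\dagger$ vanish at $1$. Since $J_E\subseteq tU$, the functional $t^{-1}f$ maps $E$ into $\widehat R$ and $J_E^2$ into $t\widehat R$. It therefore induces an element $\xi_f\in Q(\overline E)^*$. Because $U^\dagger$ is restricted, the $\xi_f$ form a restricted Lie subalgebra $\mathfrak l$ of $Q(\overline E)^*$.

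Suppose that $b\in E$ and that $\bar b$ is annihilated by the subalgebra generated by $\mathfrak l$. We have

$$(\xi_{f_1}\cdots\xi_{f_n})(\bar b)=t^{-n}(f_1\otimes\cdots\otimes f_n)\,\delta_n(b)\bmod t.$$

By (i), $\delta_n(b)\in t^{n+1}U^{\otimes n}$ for all $n\ge0$. This says that $b\in tU'$, that is, $\bar b=0$.

Lemma 1.6(d) now shows that $\mathfrak l$ has zero annihilator in $Q(\overline E)$. An element of $J_E\cap t^2U$ is annihilated by every $\xi_f$, so (3.1) follows. ∎

**Theorem 3.4** (Quantum duality in characteristic $p$). *Assume $p>0$ and $p\in t^{p-1}R$.*

*(a) A bialgebra $H$ satisfies $H=(H^\vee)'$ if and only if it is restricted. It satisfies $H=(H')^\vee$ if and only if it is corestricted.*

*(b) Drinfeld's functors are mutually inverse equivalences between restricted and corestricted bialgebras. They preserve Hopf algebras.*

*(c) If a restricted $E$ corresponds to a corestricted $U$, then $\overline E=F[G]$ for a Poisson group $G$ of height at most one, and $\overline U=\mathcal U(\operatorname{coLie}G)$.*

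*(d) Let $p=2$. Then $H$ is restricted if and only if $\overline H$ is commutative of height at most one. It is corestricted if and only if $\overline H$ is a restricted enveloping algebra.*

*Proof.* The first half of (a) is Theorem 2.6(b). If $H=(H')^\vee$, then $H'$ is a bialgebra by Lemma 1.4, so $H$ is corestricted by Proposition 3.2. The converse is Theorem 3.3.

Part (b) follows from these same results. Part (c) follows from Lemma 1.6(c) and Theorem 2.5.

For $p=2$, Definition 2.1 is a condition modulo $t$, which gives the first half of (d). By the PBW theorem, $\mathcal U(\mathfrak g)$ is a directed union of subcoalgebras dual to truncated polynomial algebras. Hence $\mathcal U(\mathfrak g)^*$ is commutative, and every element of its augmentation ideal has square zero. By (ii), $\overline H=\mathcal U(\mathfrak g)$ implies that $H$ is corestricted. The converse follows from (c). ∎

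We end this section with Hopf duality. A pairing of vector spaces is called *perfect* if both its kernels are zero.

**Theorem 3.5.** *Let $p>0$, let $E$ be a restricted bialgebra and $U$ a corestricted one. Every bialgebra pairing $E\times U\to R$ induces a bialgebra pairing $E^\vee\times U'\to R$. One of these is perfect modulo $t$ if and only if the other is.*

*Proof.* For $x_i\in J_E$ and $a\in U'$ we have $\langle x_1\cdots x_n,a\rangle=\langle x_1\otimes\cdots\otimes x_n,\delta_n(a)\rangle\in t^nR$. This proves the first claim.

Let $A$ be commutative of height at most one. We claim that a bialgebra pairing between $A$ and $\mathcal U(\mathfrak g)$ is perfect if and only if the induced pairing between $Q(A)$ and $\mathfrak g$ is perfect.

If the former is perfect, the latter clearly has no kernel in $\mathfrak g$, and it has none in $Q(A)$ by Lemma 1.6(d). Conversely, suppose the latter is perfect. An element of $A$ orthogonal to $\mathcal U(\mathfrak g)$ is killed by all $\pi_n$, so it is zero by Lemma 1.6(a),(c). If $0\ne v\in\mathcal U(\mathfrak g)$ has PBW degree $n$, then $\delta_n(v)$ is a nonzero element of $\mathfrak g^{\otimes n}$. So $v$ pairs nontrivially with $\mathfrak m^n$. This proves the claim.

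By Theorem 3.4(c), the claim applies to both reduced pairings. In each case the induced pairing is identified, through $\theta$, with

$$Q(\overline E)\times Q(\overline{U'})\to\Bbbk,\qquad(x,z)\mapsto t^{-1}\langle x,z\rangle\bmod t.$$

The theorem follows. ∎

## § 4. The Crystal Duality Principle

**4.1 The four geometric objects.** Let $B$ be a bialgebra over any field $\Bbbk$. Put $J=\operatorname{Ker}\epsilon\subseteq B$ and $D_n=\operatorname{Ker}\delta_{n+1}$. Take $R=\Bbbk[t]$ and $H=B[t]$. Comparing coefficients of $t$ gives

$$H'=\bigoplus_{n\ge0}t^nD_n=B'_t.$$

This is a bialgebra, because $\{D_n\}$ is a bialgebra filtration [Ga1, Lemma 3.3].

Similarly, $H^\vee$ is the Rees algebra of the $J$-adic filtration. In [Ga1, §5], $B^\vee_t$ is its quotient by $(\bigcap_nJ^n)[t^{\pm1}]$. This ideal is $t$-divisible, and so are the kernels of the induced maps on tensor powers. Passing to the quotient therefore changes neither $\overline{H^\vee}$ nor $\overline{(H^\vee)'}$. So the four objects of [Ga1] are given by

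$$F[G_+]=\overline{H'},\qquad\mathcal U(\mathfrak k_-)=\overline{(H')^\vee},\qquad\mathcal U(\mathfrak g_-)=\overline{H^\vee},\qquad F[K_+]=\overline{(H^\vee)'}.$$

**Theorem 4.2** (The Crystal Duality Principle). *Let $B$ be any bialgebra over any field.*

*(a) There are isomorphisms of Lie bialgebras, natural in $B$,*

$$\operatorname{coLie}(G_+)\cong\mathfrak k_-,\qquad\operatorname{coLie}(K_+)\cong\mathfrak g_-.$$

*For $p>0$ they preserve the $p$-operations, those on the left being given by Theorem 2.5.*

*(b) If $p>0$, $n\ge1$ and $x\in D_n\cap J$, then $x^p\in D_{pn-p+1}$. The $p$-operation of $\operatorname{coLie}(G_+)=Q(\widetilde B)$ sends the class of $x$ in degree $n$ to the class of $x^p$ in degree $pn-p+1$.*

*(c) Let $p>0$, and let $B_1\times B_2\to\Bbbk$ be a bialgebra pairing. The induced pairing between $F[K_+(B_1)]$ and $\mathcal U(\mathfrak k_-(B_2))$ is perfect if and only if the induced pairing between $\widehat{B_1}$ and $\widetilde{B_2}$ is perfect.*

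*Proof.* By Proposition 2.3, both $H'$ and $(H^\vee)'$ are restricted bialgebras, and $((H^\vee)')^\vee=H^\vee$. Applying Theorem 2.5 to each gives (a).

In (b) we have $t^nx\in J_{H'}$, so $t^{1-p}(t^nx)^p=t^{pn-p+1}x^p$ belongs to $H'$. This proves both assertions.

For (c), take $E=(B_2[t])'$ and $U=(B_1[t])^\vee$. The first formula in the proof of Theorem 3.5 shows that they pair into $R$. Since $U$ is corestricted by Proposition 3.2, that theorem applies. ∎

**4.3 The restricted commutator filtration.** Let $B=\Gamma^0\supseteq\Gamma^1\supseteq\cdots$ be the smallest filtration by subspaces such that

$$\Gamma^i\Gamma^j\subseteq\Gamma^{i+j},\qquad[\Gamma^i,\Gamma^j]\subseteq\Gamma^{i+j+1},$$

and, if $p>0$,

$$x\in\Gamma^i\cap J\ \Longrightarrow\ x^p\in\Gamma^{pi+p-1}.$$

It exists because these conditions are preserved by intersections. For $p=0$ it is Kapranov's filtration [Ka], in the form given in [Co].

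The term $\Gamma^1$ is the ideal generated by the commutators and, if $p>0$, by the $x^p$ with $x\in J$. Indeed, $\Gamma^1$ contains this ideal, and taking this ideal as every positive term satisfies the conditions. In particular $\Gamma^1\subseteq J$.

**Theorem 4.4.** *The algebra $\operatorname{gr}_\Gamma B$ is a graded Poisson bialgebra, and a Hopf algebra if $B$ is one.*

*(a) If $p>0$, then $F[K_+]\cong\operatorname{gr}_\Gamma B$. Moreover $K_+$ is a group, even if $B$ has no antipode.*

*(b) If $p=0$ and $B$ is a Hopf algebra, then $K_+$ is the identity component of $\operatorname{Spec}(\operatorname{gr}_\Gamma B)$.*

*(c) In both cases $K_+=N\rtimes X$, where $X$ is the identity component of $\operatorname{Spec}(B/\Gamma^1)$ and $N$ is prounipotent. The cotangent spaces of $X$ and $N$ are $J/J^2\subseteq\mathfrak g_-$ and $\mathfrak g_-/(J/J^2)$ respectively.*

*Proof.* Put $E=\sum_{n\ge0}t^{-n}\Gamma^n[t]$, so that $\overline E=\operatorname{gr}_\Gamma B$. By Lemma 2.2(a), $E$ is restricted.

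Suppose $E_1\subseteq B[t^{\pm1}]$ is a restricted $R$-subalgebra, augmented by $\epsilon$ and containing $H$. Then the spaces $\{b\in B\mid t^{-n}b\in E_1\}$ satisfy the conditions of §4.3. Hence $E\subseteq E_1$.

By Lemma 2.2(b), we may take $E_1=E\cap\Delta^{-1}(E\otimes E)$. So $E$ is a bialgebra. If $B$ has an antipode $S$, taking $E_1=E\cap S^{-1}(E)$ shows that $E$ is a Hopf algebra. This proves the opening assertion.

Taking $E_1=(H^\vee)'$ gives $H\subseteq E\subseteq(H^\vee)'$, and hence $E^\vee=H^\vee$. By Theorem 2.6(a), we obtain a morphism of Poisson bialgebras

$$\varphi:\operatorname{gr}_\Gamma B=\overline E\longrightarrow\overline{(E^\vee)'}=F[K_+]$$

with kernel $\mathfrak m^\infty$.

(a) By Theorem 2.6(b), $E=(E^\vee)'$. The fibre $\overline E$ is a Hopf algebra by Lemma 1.6(c).

(b) We first identify $\mathfrak m^\infty$. Let $c\in\mathfrak m^\infty$ lie in a finitely generated Hopf subalgebra $A_\alpha$ of $\overline E$. In characteristic zero, a quotient map of algebraic groups is onto on Lie algebras. Thus $Q(A_\alpha)\to Q(\overline E)$ is injective, and Lemma 1.6(a) gives $c\in\mathfrak m_\alpha^\infty$.

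The identity component of $\operatorname{Spec}A_\alpha$ is integral, so $c$ vanishes on it by Krull's intersection theorem. Hence $ec=0$ for an idempotent $e$ with $\epsilon(e)=1$. Conversely, every idempotent in $\mathfrak m$ lies in $\mathfrak m^\infty$. So $\mathfrak m^\infty$ is the ideal of the identity component.

It remains to show that $\varphi$ is onto. Let $a\in(E^\vee)'$, and choose $k\ge1$ with $b=t^ka\in E$. Then $\bar b\in\operatorname{Ker}\varphi$. Choose $e$ as above with $e\bar b=0$, and lift it to $u\in E$. Since $1-e\in\operatorname{Ker}\varphi$, we have $ua\equiv a$ modulo $t(E^\vee)'$. Since $ub\in tE$, we have $t^{k-1}ua\in E$. After $k$ such steps, $a$ is replaced by a congruent element of $E$.

(c) By (a) and (b), $F[K_+]=(\operatorname{gr}_\Gamma B)/\mathfrak m^\infty$ is an $\mathbb N$-graded Hopf algebra with degree zero part $F[X]$. The inclusion of this part and the projection onto it give a split surjection $K_+\to X$. The function algebra of the kernel $N$ is graded with degree zero part $\Bbbk$, so $N$ is prounipotent.

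Finally, $\theta$ sends $t^{-n}x$ to $t^{-n-1}x$. It therefore identifies degree $n$ of $Q(F[K_+])$ with degree $n+1$ of $\mathfrak g_-$. The degree one part of $\mathfrak g_-$ is $J/J^2$. ∎

**Remarks 4.5.** (a) Theorem 4.4(c) extends to all Hopf algebras the decomposition computed for group algebras in [Ga1, Theorem 8.8].

(b) The $p$-operation on $\operatorname{coLie}(G_+)$ is additional structure. Take $B=\Bbbk[x]/(x^p)$ or $B=\Bbbk[x]/(x^p-x)$, with $x$ primitive. Both give $G_+=\boldsymbol\alpha_p$ with zero Poisson bracket. In $\mathfrak k_-$ we have $x^{[p]}=0$ in the first case and $x^{[p]}=x$ in the second. So the trivial $p$-operation used on cotangent spaces in [Ga1, §1.2] would not give Theorem 4.2(a).

(c) Theorem 4.2(c) is the characteristic $p$ counterpart of the perfectness assertion in [Ga1, Theorem 5.7]. In any characteristic, perfectness of the original pairing is not enough. For infinite $\Bbbk$, evaluation pairs $B_1=F[\mathbb G_a]$ perfectly with the group algebra $B_2$ of $(\Bbbk,+)$. Yet $\widehat{B_1}=\Bbbk[x]$ and $\widetilde{B_2}=\Bbbk$.

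## § 5. Sharpness of the hypotheses

In [Ga2], a torsion-free Hopf algebra $H$ is called a QrUEA if $\overline H=\mathcal U(\mathfrak g)$ for some $\mathfrak g$. It is called a QFA if $\overline H$ is the function algebra of a connected group, of height at most one if $p>0$, and $\bigcap_n(J+tH)^n=\bigcap_nt^nH$. By Theorem 3.4(d), quantum duality holds for all QFAs and all QrUEAs when $p=2$. The first two examples show that this is true in no other characteristic.

**5.1 The exponent $p-1$.** Let $R=\Bbbk[t]$, $p\ge3$ and $1\le m\le p-2$. Put

$$E=R[x]/(x^p-t^mx),\qquad x\text{ primitive}.$$

This is a QFA with fibre $F[\boldsymbol\alpha_p]$. The generator $y=t^{-1}x$ of $E^\vee$ satisfies $y=t^{p-1-m}y^p\in tE^\vee$. Hence $\overline{E^\vee}=\Bbbk$, although $Q(\overline E)$ has dimension one. So the exponent in (2.1) cannot be lowered.

The dual Hopf algebra $U=\operatorname{Hom}_R(E,R)$ is a QrUEA which is not corestricted. By Theorem 3.4(a), $(U')^\vee\ne U$.

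**5.2 Characteristic zero.** Let $p=0$ and $R=\Bbbk[t]$. Put

$$U=R[s,u]/(s^2-2u-tu^2),\qquad c=1+tu.$$

Then $U$ is free over $R$, and $c^2-ts^2=1$. The group law of this conic makes $U$ a Hopf algebra, with

$$\Delta(s)=s\otimes c+c\otimes s,\qquad\Delta(u)=u\otimes1+1\otimes u+t\,u\otimes u+s\otimes s,$$

and $\epsilon(s)=\epsilon(u)=0$, $S(s)=-s$, $S(u)=u$. Its fibre is $\Bbbk[s]$ with $s$ primitive, so $U$ is a QrUEA. It is cocommutative, hence corestricted.

We claim that $U'=R$. Let $\tau^2=t$. Over $\Bbbk(\tau)$, the Hopf algebra $U$ becomes $\Bbbk(\tau)[g^{\pm1}]$, where $g=c+\tau s$ is group-like. Let $\xi:U\to R$ be the derivation at the identity with $\xi(s)=1$ and $\xi(u)=0$. Then $\xi(g^m)=m\tau$.

Take $a\in U'$ and write $a=\sum_ma_mg^m$. Applying $\xi^{\otimes n}$ to $\delta_n(a)\in t^nU^{\otimes n}$ gives

$$\sum_{m\ne0}a_mm^n\in\tau^n\Bbbk[\tau]\qquad(n\ge1).$$

Suppose that $r$ nonzero indices $m$ occur. The relations for $n,\dots,n+r-1$ form a Vandermonde system which is invertible over $\Bbbk$. So each $a_m$ with $m\ne0$ lies in $\tau^n\Bbbk[\tau]$ for every $n$, and is zero. This proves the claim.

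Thus $(U')^\vee=R\ne U$, and Theorem 3.3 fails for $p=0$. The same example contradicts the assertions about QrUEAs in [Ga2, Theorem 2.2(b),(c)]. By Proposition 2.3 and Theorem 2.5, duality does hold for QrUEAs of the form $H^\vee$, which is the case needed in [Ga1].

**5.3 The condition $p\in t^{p-1}R$.** Suppose that (1.1) fails, so that $p$ has $t$-adic valuation $e$ with $1\le e\le p-2$. Let $U=R[y]$ with $y$ primitive, and put $E=U'$. Since $ty\in E$, Lemma 1.4 shows that $E$ is a bialgebra, and $E^\vee=U$. So $E$ and $U$ correspond to each other under Drinfeld's functors.

The algebra $E$ is graded by the degree in $y$. As $\delta_m(y^m)=m!\,y^{\otimes m}$, its component of degree $m<p$ is $R(ty)^m$.

For $2\le n\le p$, the tensor $\delta_n(y^p)$ is divisible by $p$. Hence $z=t^{p-e}y^p$ belongs to $E$. It does not belong to $tE$, as one sees from $\delta_p(z)$. The degree $p$ component of $J_E^2$ is $R(ty)^p\subseteq tE$, so $z$ is nonzero in $Q(\overline E)$.

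However, $t^{-1}z=t^{p-e-1}y^p\in tU$, so $\theta(z)=0$. Condition (1.1) is therefore necessary and sufficient for $\theta$ to be an isomorphism on every pair of bialgebras exchanged by Drinfeld's functors.

## References

[BK] R. Bezrukavnikov, D. Kaledin, *Fedosov quantization in positive characteristic*, J. Amer. Math. Soc. **21** (2008); arXiv:math/0501247.

[BYZ] Y.-H. Bao, Y. Ye, J. J. Zhang, *Restricted Poisson algebras*, Pacific J. Math. **289** (2017); arXiv:1607.05958.

[Co] G. Cortiñas, *The structure of smooth algebras in Kapranov's framework for noncommutative geometry*, arXiv:math/0002177.

[DG] M. Demazure, P. Gabriel, *Groupes algébriques I*, Masson and North-Holland, 1970.

[Dr] V. G. Drinfeld, *Quantum groups*, Proc. ICM (Berkeley, 1986), Amer. Math. Soc., 1987, 798–820.

[EG] P. Etingof, S. Gelaki, *Quasisymmetric and unipotent tensor categories*, Math. Res. Lett. **15** (2008); arXiv:0708.1487.

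[Ga1] F. Gavarini, *The Crystal Duality Principle: from Hopf algebras to geometrical symmetries*, arXiv:math/0304164.

[Ga2] F. Gavarini, *The global quantum duality principle*, J. reine angew. Math. **612** (2007), 17–33; arXiv:math/9912186. Extended version: arXiv:math/0303019.

[Ga3] F. Gavarini, *The quantum duality principle*, Ann. Inst. Fourier **52** (2002); arXiv:math/9909071.

[Ja] N. Jacobson, *Lie algebras*, Interscience, 1962.

[Ka] M. Kapranov, *Noncommutative geometry based on commutator expansions*, J. reine angew. Math. **505** (1998), 73–118.

[KT] C. Kassel, V. Turaev, *Biquantization of Lie bialgebras*, Pacific J. Math. **195** (2000), 297–369.

[Mi] A. Micali, *Sur les algèbres universelles*, Ann. Inst. Fourier **14** (1964), 33–87.

[MM] J. Milnor, J. Moore, *On the structure of Hopf algebras*, Ann. of Math. **81** (1965), 211–264.

[Mo] S. Montgomery, *Hopf algebras and their actions on rings*, CBMS **82**, Amer. Math. Soc., 1993.
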